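# The sharp Bernstein inequality for potentials of point masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Petrushev conjectured that potentials of $n$ point masses outside the unit ball of $\mathbb R^d$ satisfy a Bernstein inequality with factor $n^{s/(d-1)}$. This would characterize the rates of approximation of harmonic functions by such potentials. We show that the sharp factor is $n^s$ in every dimension, apart from an explicit discrete set of exponents $p$ for which no inequality holds. The upper bound is valid on every bounded $C^2$ domain, with no restriction on the positions or sizes of the masses. We deduce sharp inverse theorems, and show that the root-exponential convergence available in the plane fails for singularities along curves in higher dimensions.

## 1. Introduction

Let $\Phi(x)=|x|^{2-d}$ for $d\ge3$ and $\Phi(x)=\log(1/|x|)$ for $d=2$. Let $\Omega\subset\mathbb R^d$ be a bounded $C^2$ domain, dilated so that every boundary point has inner and outer tangent balls of radius $1$. The unit ball $\mathbb B$ is an example. Put $D=d-1$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $\mathcal N_n$ be the set of functions
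$$G(x)=c_0+\sum_{j=1}^n c_j\Phi(x-y_j),\qquad c_j\in\mathbb C,\quad y_j\notin\overline\Omega .$$

We use the following spaces of harmonic functions on $\Omega$.

* For $0<p<\infty$, $X^p=H^p$ is the Hardy space. Its quasi-norm is $\|U^*\|_{L^p(\partial\Omega)}$, where $U^*(\xi)=\sup\{|U(x)|:|x-\xi|\le3\delta(x)\}$.
* $X^\infty$ is the Bloch space, with norm $\sup_{\delta\ge1/2}|U|+\sup\delta|\nabla U|$. On $\mathbb B$ this norm is dominated by the BMO norm.
* For $s,\tau>0$ and a fixed integer $k>s$, the Besov space $B^s_\tau$ has the quasi-norm
$$\|U\|_{B^s_\tau}=\sup_{\delta\ge1/2}|U|+\Big(\int_\Omega\delta^{(k-s)\tau-1}|\nabla^kU|^\tau dx\Big)^{1/\tau}.$$
On $\mathbb B$ this is the space used in [IP2], by the standard equivalence of radial and full derivatives (see [Do] and its references).

Given $p$, define $\tau(s)$ by $1/\tau(s)=s/D+1/p$. Put $E_n(U)=\inf_{G\in\mathcal N_n}\|U-G\|_{X^p}$.

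### Previous results

Using their localized kernels [IP1], Ivanov and Petrushev [IP2] proved on $\mathbb B$ the Jackson estimate
$$E_n(U)\le Cn^{-s/D}\|U\|_{B^s_{\tau(s)}},\qquad 0<p<\infty. \tag{J}$$
They extended it to BMO in [IP3]. They conjectured the companion inequality
$$\|G\|_{B^s_{\tau(s)}}\le Cn^{s/D}\|G\|_{H^p},\qquad G\in\mathcal N_n, \tag{C}$$
for $1<p<\infty$ in [IP2], and its BMO version in [IP3].

The model for (C) is the inequality for rational functions of one variable. It is due to Pekarskii [Pe] for $p>1$, and to Pekarskii and Stahl [PS] for $p<1$, $1/p\notin\mathbb N$. Nielsen [Ni] recently disproved analogues of (C) for Gaussians and for the kernels $(1+|x|^2)^{-N}$, using coalescing collinear centres. For $d\ge3$, I know of no earlier inequality of the form (C) with any factor depending on $n$ alone.

### New results

Call $p\in(0,\infty]$ *exceptional* if $D/p\in\{d-2,d-1,d,\dots\}$. The only exceptional $p>1$ is $(d-1)/(d-2)$, read as $\infty$ when $d=2$.

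**Theorem 1.** *Let $d\ge2$, $0<p\le\infty$ and $s>0$.*

*(a) If $p$ is not exceptional, there is $C=C(\Omega,p,s,k)$ such that*
$$\|G\|_{B^s_{\tau(s)}}\le Cn^{s}\|G\|_{X^p}\qquad\text{for all } n\ge1,\ G\in\mathcal N_n .$$

*(b) On $\mathbb B$, the factor $n^s$ cannot be replaced by $o(n^s)$.*

*(c) If $D/p=d-2+m$ with an integer $m\ge0$, the ratio $\|G\|_{B^s_{\tau(s)}}/\|G\|_{X^p}$ is unbounded on $\mathcal N_{m+1}$.*

*On $\mathbb B$, all three statements also hold with BMO in place of $X^\infty$.*

Thus (C) is true for $d=2$ and false for every $d\ge3$. Its BMO version is false in every dimension. The main content is (a) for $d\ge3$. For $d=2$ the gradient of $G$ is rational, and (a) is a close relative of [PS].

Let $\mathcal A^\alpha_q$ be the approximation space with quasi-norm $\|U\|_{H^p}+\|(2^{j\alpha}E_{2^j}(U))_{j\ge0}\|_{\ell^q}$. All inclusions below are continuous.

**Theorem 2.** *Let $\Omega=\mathbb B$, and let $p<\infty$ be non-exceptional.*

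*(a) For every $s>0$,*
$$\mathcal A^s_{\tau(s)}\subset B^s_{\tau(s)}\subset\mathcal A^{s/D}_{\tau(s)} .$$
*In particular, $E_n(U)$ decays faster than every power of $n$ if and only if $U\in\bigcap_sB^s_{\tau(s)}$.*

*(b) If $d=2$, then $\mathcal A^s_{\tau(s)}=B^s_{\tau(s)}$, and $\mathcal A^s_q=(H^p,B^r_{\tau(r)})_{s/r,q}$ for $0<s<r$ and $0<q\le\infty$.*

*(c) If $d\ge3$ and $p>1$, neither rate in (a) can be improved, and no space $\mathcal A^\alpha_q$ equals a space $B^r_t$.*

The first inclusion in (a) is the new one, and it holds on every $\Omega$.

In $\mathbb R^3$, the conjectured exponent is correct up to a logarithm when the poles do not cluster.

**Theorem 3.** *Let $d=3$, $\Omega=\mathbb B$, $1\le\kappa\le n$, and let $p$ be non-exceptional. Suppose that $G\in\mathcal N_n$ has at most $\kappa$ poles in $\{|y|>2\}$, and at most $\kappa$ poles in each ball $B(y,(|y|-1)/2)$, $|y|>1$. Then*
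$$\|G\|_{B^s_{\tau(s)}}\le C\big(\sqrt{\kappa n}\,\log(2n/\kappa)\big)^s\|G\|_{X^p}.$$

Newman [Ne] showed that rational functions approximate $|x|$ with error $e^{-c\sqrt n}$. This phenomenon underlies the planar "lightning" Laplace solvers [GT]. For point masses in space, a singular curve rules it out.

**Theorem 4.** *Let $d\ge3$, and let $U$ be harmonic in $\mathbb B$ with boundary values $|x_d|$. Then*
$$\inf_{G\in\mathcal N_n}\|U-G\|_{L^\infty(\mathbb B)}\asymp 1/n .$$

Section 8 proves a general lower bound of this kind.

**Method.** A Kelvin transform at a boundary point, followed by integration over planes of codimension two, turns $G$ into a family of rational functions of one complex variable. This lets us continue $G$ across the boundary with bounds that do not involve the masses (§§3–4). We then show that half of the Besov integral of $G$ lies on a set of hyperbolic volume $O(n^D)$ that depends only on the poles (§5). Hölder's inequality finishes the proof.

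Throughout, the constants $C,c$ are independent of $n$ and $G$.

## 2. The geometry of the poles

For $\xi\in\partial\Omega$ and $0<\sigma\le1$, let $\xi[\sigma]$ be the point at distance $\sigma$ from $\xi$ on the inner normal. Put $d\nu=\delta^{-d}dx$. On $\{\delta<1/2\}$ we have $d\nu\asymp\sigma^{-d}\,d\sigma\,d\xi$. For $x,z\in\Omega$ let
$$\mathcal E(x,z)=\frac{(\delta(x)+\delta(z)+|x-z|)^2}{\delta(x)\delta(z)} .$$
The triangle inequality and direct integration give
$$\mathcal E(x',z)\le4\,\mathcal E(x',x)\,\mathcal E(x,z),\qquad\int_\Omega\mathcal E(x,z)^{-d}d\nu(z)\le C. \tag{2.1}$$

Fix $G\in\mathcal N_n$ with distinct poles, and put $b_j=\delta(y_j)$. Order the poles so that each $y_j$, $j\ge2$, is a pole farthest from $\{y_1,\dots,y_{j-1}\}$. Call this distance $t_j$, and put $t_1=\infty$. The $t_j$ are non-increasing, and $|y_i-y_j|\ge\min(t_i,t_j)$ for $i\ne j$. Moreover,
$$\text{for each pole } y \text{ and each } u>0 \text{ there is } j \text{ with } |y-y_j|\le u<t_j. \tag{2.2}$$

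Put $\beta=1+\#\{j:b_j>1\}$ if $\Omega=\mathbb B$, and $\beta=n$ otherwise. On $\overline\Omega$ define
$$\lambda(x)=\beta+\sum_{j\ge1}\frac{b_j}{|x-y_j|^2}+\sum_{j\ge2}\frac{t_j}{(t_j+|x-y_j|)^2},\qquad\Lambda(x)=\delta(x)\lambda(x).$$
The function $\lambda$ will bound the local frequency of $G$. Note that $\delta\le\Lambda$. Since $|x-y_j|\le(1+|x-x'|/\delta(x'))\,|x'-y_j|$ for $x'\in\Omega$, we have
$$\Lambda(x')\le\mathcal E(x,x')\Lambda(x),\qquad\Lambda(\xi[\sigma])\le4\sigma\lambda(\xi). \tag{2.3}$$

Each term of the two sums is at most $4h/(h+|x-y_j|)^2$, with $h=b_j$ or $h=t_j$. Such a function has norm at most $C$ in $L^D(\partial\Omega)$. Together with (2.3), this gives
$$\|\lambda\|_{L^D(\partial\Omega)}\le Cn,\qquad\nu\{\Lambda>\eta\}\le C_\eta\|\lambda\|_{L^D(\partial\Omega)}^D\quad(\eta>0). \tag{2.4}$$

Where $\Lambda$ is small, the nearby poles form a single tight cluster.

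**Lemma 2.1.** *Let $Q\ge1$, $x\in\Omega$, $\sigma=\delta(x)$ and $\Lambda(x)<1/(36Q^3)$. If $B(x,Q\sigma)$ contains a pole, there is $j$ with $b_j<\sigma/Q$ and $t_j>4Q\sigma$ such that all poles in $B(x,Q\sigma)$ lie within $\sigma/Q$ of $y_j$.*

*Proof.* Given a pole $y$ in this ball, choose $j$ by (2.2) with $u=\sigma/Q$. Then $|x-y_j|<2Q\sigma$. If $t_j\le4Q\sigma$, the $t_j$-term alone gives $\Lambda(x)\ge1/(36Q^3)$. Hence $t_j>4Q\sigma$. At most one point $y_j$ of $B(x,2Q\sigma)$ has this property, so $j$ does not depend on $y$. Finally, $b_j\le\Lambda(x)|x-y_j|^2/\sigma<\sigma/Q$. ∎

## 3. Continuation from a half-space

The first lemma combines a Blaschke condition with an entropy condition of Beurling–Carleson type.

**Lemma 3.1.** *Let $R$ be a rational function with $R(\infty)=0$. Suppose its poles, counted with multiplicity, are among $w_1,\dots,w_m$, where $\operatorname{Im}w_j<0$. Put $\rho(w)=\min(1,\min_j|w-w_j|)$. Assume that*
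$$\sum_j|\operatorname{Im}w_j|+\int_{\mathbb R}\log\frac1{\rho(u)}\,du\le K_0,$$
*and that $|R(w)|\le\max(1,(\operatorname{Im}w)^{-A})$ for $\operatorname{Im}w>0$, where $A>0$. Then, with $C=C(A,K_0)$,*
$$|R(w)|\le C\rho(w)^{-2A}\exp\big(C|\operatorname{Im}w|/\rho(w)^2\big)\qquad\text{whenever }\rho(w)>0.$$

*Proof.* Assume $R\not\equiv0$. Put $S=\sup_{\mathbb R}|R|\rho^{2A}<\infty$, $v=|\operatorname{Im}w|$, and
$$\mathcal B(w)=\prod_j\frac{w-w_j}{w-\bar w_j}.$$
The function $R$ is bounded and holomorphic in the upper half-plane, and $R\mathcal B$ is so in the lower one. Also $|\mathcal B|=1$ on $\mathbb R$. In the lower half-plane,
$$\log\frac1{|\mathcal B(w)|}=\frac12\sum_j\log\Big(1+\frac{4v|\operatorname{Im}w_j|}{|w-w_j|^2}\Big)\le\frac{2K_0v}{\rho(w)^2}.$$
Split the Poisson integral of $\log(1/\rho)$ at $|u-w|=\rho(w)/2$. This shows that its value at $w$ is at most $\log(2/\rho(w))+2K_0v/\rho(w)^2$. Hence, in both half-planes,
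$$\log|R(w)|\le\log S+2A\log\frac2{\rho(w)}+\frac{Cv}{\rho(w)^2}. \tag{3.1}$$

It remains to bound $S$. For real $u$, average the subharmonic function $\log|R|$ over the circle $|w-u|=\rho(u)^2/2$. By hypothesis, its mean over the upper semicircle is at most $2A\log(1/\rho(u))+C$. By (3.1), its mean over the lower one is at most $\log S+2A\log(1/\rho(u))+C$. Thus $|R(u)|\rho(u)^{2A}\le C\sqrt S$, and so $S\le C$. ∎

Let $\operatorname{cov}(Z,u)$ be the least number of closed balls of radius $u$ that cover $Z$.

**Lemma 3.2.** *There is $\varepsilon_1=\varepsilon_1(d)\in(0,1/100)$ with the following property. Let $Z$ be a finite subset of $\{x_d<0\}\cap(B(0,\varepsilon_1)\cup B(e_1,\varepsilon_1))$. Let $\mu$ be a distribution of order less than $k$ supported on $Z$, and let $V=\Phi*\mu+\mathrm{const}$. Suppose that*
$$\sum_{z\in Z}|z_d|+\int_0^1\operatorname{cov}(Z,u)\,du\le K_0,\qquad|\nabla V(x)|\le\Big(\frac{1+|x|^2}{x_d}\Big)^A\quad(x_d>0).$$
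*Then $|\nabla V|\le C(d,k,A,K_0)$ outside $B(0,\frac1{10})\cup B(e_1,\frac1{10})$.*

*Proof.* Put $o_0=0$ and $o_1=e_1$. Let $\mu_l$ be the part of $\mu$ near $o_l$, and let $V_l=\Phi*\mu_l$. The dot product on $\mathbb C^d$ is taken to be bilinear. Put
$$\zeta_\theta=\theta+ie_d,\qquad\Theta=\{\theta\in\mathbb R^d:|\theta|=1,\ \theta_d=0,\ |\theta_1|\ge\tfrac12\},$$
$$P_{l,m}(\zeta)=\big\langle\mu_l,(\zeta\cdot(x-o_l))^m\big\rangle,\qquad K=\sup_{l,\ m\ge0,\ \theta\in\Theta}(2\varepsilon_1)^{-m}|P_{l,m}(\zeta_\theta)| .$$
Since $|\zeta_\theta\cdot x|\le|x|$, the number $K$ is finite. We first bound $\nabla V$ by $K$, and then bound $K$.

*Step 1. If $\varepsilon_1$ is small, then*
$$|\nabla V(x)|\le CK(1+|x|)^{1-d}\quad\text{outside }B(0,\tfrac1{10})\cup B(e_1,\tfrac1{10}). \tag{3.2}$$

For $d=2$ this follows from
$$\bar\zeta_\theta\cdot\nabla V_l(x)=-\sum_{m\ge0}P_{l,m}(\zeta_\theta)\,(\zeta_\theta\cdot(x-o_l))^{-m-1},\qquad\theta=\pm e_1 .$$

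Let $d\ge3$. For orthonormal $e,e'\perp e_d$, the function $f(\phi)=P_{l,m}(e\cos\phi+e'\sin\phi+ie_d)$ is a trigonometric polynomial of degree at most $m$. It therefore satisfies the classical inequalities
$$\max_{\mathbb R}|f|\le C^m\max_{|\phi|\le\pi/3}|f|,\qquad|f(it)|\le \exp(m|t|)\max_{\mathbb R}|f|\quad(t\in\mathbb R).$$
The first, with $e=e_1$, gives $|P_{l,m}(\zeta_\theta)|\le K(C\varepsilon_1)^m$ for all real unit vectors $\theta\perp e_d$.

Every complex $\theta$ with $\theta_d=0$ and $\theta\cdot\theta=1$ has the form $e\cos(it)+e'\sin(it)$, and then $\exp|t|\le\sqrt2\,|\zeta_\theta|$. The multiples of these vectors $\zeta_\theta$ are dense in the cone $\zeta\cdot\zeta=0$. So the second inequality and homogeneity give
$$|P_{l,m}(\zeta)|\le K(C_1\varepsilon_1|\zeta|)^m\qquad\text{whenever }\zeta\cdot\zeta=0,$$
with an absolute constant $C_1$.

Let $\omega$ be a unit vector. For $x\cdot\omega>0$, Laplace's formula states that $|x|^{2-d}$ is the average of $((\omega+i\theta)\cdot x)^{2-d}$ over real unit vectors $\theta\perp\omega$. Indeed, both sides are harmonic and axially symmetric, and they agree on the axis. Hence, for $t>\varepsilon_1$,
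$$V_l(o_l+t\omega)=\sum_{m\ge0}\binom{m+d-3}{m}t^{2-d-m}\operatorname*{avg}_{\theta\perp\omega}P_{l,m}(\omega+i\theta).$$
Choose $\varepsilon_1$ with $\sqrt2\,C_1\varepsilon_1\le1/40$. Then $|V_l(o_l+t\omega)|\le CKt^{2-d}$ for $t\ge1/20$, and interior estimates give (3.2).

*Step 2. Reduction to one variable.* Fix $\theta\in\Theta$ and put
$$R(w)=\big\langle\mu,(w-\zeta_\theta\cdot x)^{-1}\big\rangle .$$
This is a rational function with poles of order at most $k$ at the points $\zeta_\theta\cdot z$, $z\in Z$.

The set $\{x:\zeta_\theta\cdot x=w\}$ is a plane of dimension $d-2$ at height $\operatorname{Im}w$ (a point if $d=2$). Let $x''$ be the component of $x$ orthogonal to $\theta$ and $e_d$. On this plane $\bar\zeta_\theta\cdot\nabla\Phi=-c\,\bar w\,(|w|^2+|x''|^2)^{-d/2}$, and its integral is $-c'/w$ with $c'>0$. Translating and differentiating, we obtain
$$\int_{\zeta_\theta\cdot x=w}\bar\zeta_\theta\cdot\nabla V\,dx''=-c'R(w)\qquad(\operatorname{Im}w>0).$$
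Let $T\ge2$. Use the hypothesis where $|x|\le T$, and (3.2) where $|x|>T$. This gives
$$|R(w)|\le C\,(T^{2A+d}+K/T)\max\big(1,(\operatorname{Im}w)^{-A}\big)\qquad(\operatorname{Im}w>0).$$

*Step 3. Absorption.* List the points $\zeta_\theta\cdot z$, each $k$ times, and let $\rho$ be as in Lemma 3.1. The map $x\mapsto\zeta_\theta\cdot x$ is 1-Lipschitz, so
$$\int_{\mathbb R}\log\frac1\rho=\int_0^1|\{u\in\mathbb R:\rho(u)<t\}|\,\frac{dt}t\le4\int_0^1\operatorname{cov}(Z,t)\,dt .$$
Thus Lemma 3.1 applies. On the two circles $|w-\zeta_\theta\cdot o_l|=2\varepsilon_1$ we have $\rho\ge\varepsilon_1$, because $|\theta_1|\ge1/2$. Hence $|R|\le C(T^{2A+d}+K/T)$ on them. Cauchy's formula on these circles gives
$$P_{l,m}(\zeta_\theta)=\frac1{2\pi i}\oint(w-\zeta_\theta\cdot o_l)^mR(w)\,dw .$$
Therefore $K\le C(T^{2A+d}+K/T)$, with $C$ independent of $T$. Taking $T$ large gives $K\le C$. The lemma now follows from (3.2). ∎

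## 4. Continuation across the boundary

Fix an integer $k\ge1$ and numbers $\gamma\ge0$ and $A>0$. Put $\varepsilon=\varepsilon_1/4$. Define $F$ and its Peetre-type majorant $M$ by
$$F=\delta^{k+\gamma}|\nabla^kG|,\qquad M(x)=\sup_{z\in\Omega}F(z)\,\mathcal E(x,z)^{-A}.$$
The next proposition bounds $\nabla^kG$ on a full spherical shell, using only its values inside $\Omega$.

**Proposition 4.1.** *Let $a\in\partial\Omega$, $0<\sigma\le\varepsilon$ and $\Lambda(a[\sigma])\le1$. Suppose that no pole satisfies $\varepsilon\sigma\le|y-a|\le\sigma/\varepsilon$. Then*
$$|\nabla^kG(z)|\le C\sigma^{-k-\gamma}M(a[\sigma])\qquad\text{for all }z\in\mathbb R^d\text{ with }\sigma\le|z-a|\le2\sigma .$$

*Proof.* We may normalize so that $M(a[\sigma])=\sigma^\gamma$. Choose $\xi\in\partial\Omega$ with $|\xi-a|=\sigma$. Take coordinates in which $\xi=0$ and the inner normal at $\xi$ is $e_d$. Every pole has $|y_j|\ge\sigma/2$, so $|a[\sigma]-y_j|\le5|y_j|$. Hence
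$$\sigma\lambda(0)\le25. \tag{4.1}$$

Let $z^*=\sigma z/|z|^2$, so that $|z^*-y^*|=\sigma|z-y|/(|z||y|)$. Let $\Pi$ be the Taylor polynomial of $G$ of degree $k-1$ at $\sigma e_d$; it is harmonic. Put
$$V(x)=|x|^{2-d}(G-\Pi)(x^*).$$
The Kelvin transform sends a point mass at $y$ to one at $y^*$, together with one at $0$ if $d=2$. It sends a harmonic polynomial of degree less than $k$ to a multipole of order less than $k$ at $0$. So $V=\Phi*\mu+\mathrm{const}$, where $\mu$ has order less than $k$ and is supported on $Z=\{0,y_1^*,\dots,y_n^*\}$.

Put $h(x)=x_d-\sigma/2$. Then
$$h(z^*)=\sigma\,\frac{1-|z-e_d|^2}{2|z|^2}. \tag{4.2}$$
So the inner tangent ball at $0$ is mapped onto $\{h>0\}$, and $h<0$ on $Z$. We check the hypotheses of Lemma 3.2 after translation by $-\sigma e_d/2$.

*Location.* Each $y_j^*$ lies within $2\varepsilon$ of $0$ or of $a^*$. We have $|a^*|=1$, and the two tangent balls give $|a_d^*|\le\sigma/2$. After an orthogonal map fixing $e_d$, we have $|a^*-e_1|\le\sigma$. So the translate of $Z$ lies in $B(0,\varepsilon_1)\cup B(e_1,\varepsilon_1)$.

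*Depths.* If $\Omega=\mathbb B$, then (4.2) gives $|h(y_j^*)|=\sigma(2b_j+b_j^2)/(2|y_j|^2)$, and $b_j\le|y_j|$.

For general $\Omega$, let $y'$ be a boundary point nearest to $y_j$. Then $|y'|\le2|y_j|$, and the outer ball gives $-y'_d\le|y'|^2/2$. Hence $|h(y_j^*)|\le\sigma(5/2+b_j/|y_j|^2)$.

In both cases $\sum_{z\in Z}|h(z)|\le3\sigma\lambda(0)\le75$.

*Entropy.* Put $u_j=3\sigma\min(t_j,|y_j|)/|y_j|^2$. Let $u>0$, and let $y$ be a pole with $|y^*|>2u$. Then $v=u|y|^2/\sigma<|y|/2$. By (2.2), choose $j$ with $|y-y_j|\le v<t_j$. Since $|y|/2\le|y_j|\le3|y|/2$, we get $|y^*-y_j^*|\le2u$ and $u\le u_j$. Therefore
$$\operatorname{cov}(Z,2u)\le1+\#\{j:u_j\ge u\},\qquad\int_0^1\operatorname{cov}(Z,u)\,du\le1+2\sum_ju_j .$$
The indices with $t_j\le|y_j|$ contribute at most $12\sigma\lambda(0)$ to $\sum u_j$. The remaining poles in a shell $r\le|y|<2r$ are $r$-separated, so they contribute at most $C\sigma/r$. Summing over $r=2^i\sigma$, $i\ge-1$, and using (4.1), we get $\sum u_j\le C$.

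*Growth.* Let $h(x)>0$ and put $W=(1+|x|^2)/h(x)\ge2$. By (4.2), both $x^*$ and $\sigma e_d$ lie in the convex set
$$\{z:\ 1-|z-e_d|\ge\sigma/W,\ \ |z|\le\sigma W\}.$$
On this set $\sigma/W\le\delta\le\sigma W$ and $\mathcal E(a[\sigma],\cdot)\le CW^3$. Hence $|\nabla^kG|\le C\sigma^{-k}W^{k+\gamma+3A}$ there. Taylor's formula and $1/|x|\le W$ give $|V(x)|\le CW^{A'}$, where $A'=2k+\gamma+3A+d-2$. Interior estimates then give $|\nabla V(x)|\le CW^{A'+1}$.

Lemma 3.2 now shows that $|\nabla V|\le C$ outside $B(0,\frac15)\cup B(a^*,\frac15)$. Since $V(e_d)=0$, we have $|V|\le C$ on the boundaries of these two balls. Inverting back, $|G-\Pi|\le C$ on the boundary of
$$\mathcal O=\{z:|z|<5\sigma,\ |z-a|>|z|/5\}.$$
There are no poles in $\overline{\mathcal O}$, so $|G-\Pi|\le C$ in $\mathcal O$. As $\mathcal O\supset\{\sigma/2\le|z-a|\le3\sigma\}$, interior estimates finish the proof. ∎

The maximum principle gives the following consequence. Let $L\ge1$, $L\sigma\le\varepsilon$ and $\Lambda(\xi[L\sigma])\le1$. If there is no pole within distance $L\sigma/\varepsilon$ of $\xi$, then
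$$F(\xi[\sigma])\le CL^{-k-\gamma}M(\xi[L\sigma]). \tag{4.3}$$

The exceptional exponents enter only through the next lemma.

**Lemma 4.2.** *Suppose $\gamma\notin\{d-2,d-1,\dots\}$. Let $L\ge4$, and let $G$ be harmonic near $\{r/L\le|z-a|\le2Lr\}$. Put*
$$m(\sigma)=\sigma^{k+\gamma}\max_{\sigma\le|z-a|\le2\sigma}|\nabla^kG(z)|.$$
*Then $m(r)\le CL^{-\vartheta}\big(m(r/L)+m(Lr)\big)$, where $C$ and $\vartheta>0$ depend only on $d,k,\gamma$.*

*Proof.* Take $a=0$, and let $u$ be a partial derivative of $G$ of order $k$. Differentiating the Laurent expansion of $G$ gives $u=\sum u_i$. Here $u_i$ is harmonic and homogeneous of integer degree $i$, with $i\ge0$ or $i\le2-d-k$. By hypothesis, the minimum $\vartheta$ of $|i+k+\gamma|$ over these $i$ is positive.

On each sphere about $0$, the spherical harmonic component of $u$ of degree $l$ is $u_l+u_{2-d-l}$, with the second term absent for $l=0$. Projection onto this component has sup-norm at most $C(1+l)^d$. Comparing the spheres of radii $\sigma$ and $2\sigma$ separates the two terms. This gives
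$$|z|^{k+\gamma}|u_i(z)|\le C(1+|i|)^d\,(|z|/\sigma)^{i+k+\gamma}\,m(\sigma),\qquad\sigma\in\{r/L,\,Lr\}.$$
Take $\sigma=Lr$ if $i+k+\gamma>0$, and $\sigma=r/L$ otherwise. For $r\le|z|\le2r$, the power of $|z|/\sigma$ is then at most $(2/L)^{|i+k+\gamma|}$. Summing over $i$ proves the lemma. ∎

## 5. The Bernstein inequality

**Theorem 5 (concentration).** *Let $\gamma\ge0$, $\gamma\notin\{d-2,d-1,\dots\}$, $0<\tau<\infty$ and $(k+\gamma)\tau>D$. There is $\eta=\eta(\Omega,k,\gamma,\tau)>0$ such that, for all $n$ and all $G\in\mathcal N_n$,*
$$\int_\Omega F^\tau d\nu\le2\int_{\{\Lambda>\eta\}}F^\tau d\nu .$$

*Proof.* The integral $I=\int_\Omega F^\tau d\nu$ is finite, because $G$ is smooth on $\overline\Omega$. Take $A=d/\tau$.

The mean value inequality for harmonic functions holds for every exponent $\tau>0$ [FS]. It gives $F(z)^\tau\le C\int_{B(z,\delta(z)/2)}F^\tau d\nu$. By (2.1),
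$$M(x)^\tau\le C\int_\Omega F(z)^\tau\mathcal E(x,z)^{-d}d\nu(z),\qquad\text{and hence}\qquad\int_\Omega M^\tau d\nu\le CI. \tag{5.1}$$

Let $L\ge4$ be a power of $2$, and put $Q=10(L/\varepsilon)^2$. We take $\eta$ sufficiently small in terms of $L$. The constants $C$ below do not depend on $L$ or $\eta$. Let $\Lambda(x)\le\eta$, and write $x=\xi[\sigma]$, so that $\sigma\le\eta$.

*Case 1: no pole lies within $L\sigma/\varepsilon$ of $\xi$.* By (2.3), estimate (4.3) applies when $\eta$ is small. Integrate it against $\sigma^{-d}d\sigma\,d\xi$ and use (5.1). These points contribute at most $CL^{D-(k+\gamma)\tau}I$ to $I$.

*Case 2: some pole lies within $L\sigma/\varepsilon$ of $\xi$.* Take $j$ from Lemma 2.1, and let $a_j$ be a fixed boundary point nearest to $y_j$. All poles in $B(x,Q\sigma)$ lie within $2\sigma/Q$ of $a_j$. In particular, $\sigma\le|x-a_j|\le2L\sigma/\varepsilon$.

Let $r$ be the power of $2$ with $r\le|x-a_j|<2r$. By the choice of $Q$, no pole satisfies $\varepsilon r/L\le|y-a_j|\le Lr/\varepsilon$, and
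$$b_j<r/L<Lr<t_j .$$
The quantities $\mathcal E(x,a_j[L^{\pm1}r])$ are bounded in terms of $L$. So by (2.3), for small $\eta$, Proposition 4.1 applies at $a_j$ on both scales $r/L$ and $Lr$. Lemma 4.2 then gives
$$F(x)\le CL^{-\vartheta}\,(\delta(x)/r)^{k+\gamma}\big(M(a_j[r/L])+M(a_j[Lr])\big).$$
Since $(k+\gamma)\tau>D$, the $\nu$-integral of $(\delta/r)^{(k+\gamma)\tau}$ over $\Omega\cap B(a_j,2r)$ is at most $C$. Summing over the pairs $(j,r)$, the points of Case 2 contribute at most
$$CL^{-\vartheta\tau}\sum_{u\in2^{\mathbb Z},\ u\le\varepsilon}\ \sum_{j:\ b_j<u<t_j}M(a_j[u])^\tau .$$

For fixed $u$, the poles in the inner sum are $u$-separated, and $|a_j[u]-y_j|<2u$. So the balls $B(a_j[u],u/2)$, taken over all these pairs $(u,j)$, have bounded overlap. Each has $\nu$-measure comparable to $1$, and by (2.1) $M$ varies on it by a bounded factor. The double sum is therefore at most $C\int M^\tau d\nu\le CI$.

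Altogether,
$$\int_{\{\Lambda\le\eta\}}F^\tau d\nu\le C\big(L^{D-(k+\gamma)\tau}+L^{-\vartheta\tau}\big)I .$$
Choose $L$ so that the right side is at most $I/2$, and then choose $\eta$. ∎

**Proof of Theorem 1(a).** Take $\gamma=D/p$ and $\tau=\tau(s)$. The condition $k>s$ is the same as $(k+\gamma)\tau>D$. The integral $\int F^\tau d\nu$ is the one in the definition of $B^s_\tau$.

For any harmonic $U$, put $F_U=\delta^{k+\gamma}|\nabla^kU|$. We claim that
$$\|F_U\|_{L^{p,\infty}(\nu)}\le C\|U\|_{X^p}. \tag{5.2}$$
For $p=\infty$ this is an interior estimate. For $p<\infty$, interior estimates give $F_U(\xi[\sigma])\le C\sigma^{D/p}U^*(\xi)$. Integrating $\sigma^{-D-1}d\sigma\,d\xi$ over the set where the right side exceeds $t$ gives at most $Ct^{-p}\|U^*\|_p^p$. The remaining set $\{\delta\ge1/2\}$ has finite measure, and $|U|+F_U\le C\|U\|_{X^p}$ on it. This proves (5.2).

As $\tau<p$, Hölder's inequality for weak $L^p$ gives
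$$\|F\|_{L^\tau(E,\nu)}\le C\nu(E)^{s/D}\|F\|_{L^{p,\infty}(\nu)}.$$
Take $E=\{\Lambda>\eta\}$. Theorem 5 and (2.4) yield
$$\|G\|_{B^s_{\tau(s)}}\le C\,\|\lambda\|_{L^D(\partial\Omega)}^s\,\|G\|_{X^p}\le Cn^s\|G\|_{X^p}. \tag{5.3}$$
∎

**Proof of Theorem 3.** By (5.3), it suffices to show that $\|\lambda\|_2\le C\sqrt{\kappa n}\log(2n/\kappa)$. Here $\beta\le2\kappa$. A $t_j$-term with $t_j\le b_j$ is dominated by the corresponding $b_j$-term. So we must estimate $\sum_jh_j/(h_j+|\xi-y_j|)^2$ for two families: $h_j=b_j$ for all $j$, and $h_j=t_j$ for those $j\ge2$ with $t_j>b_j$.

Either sum is at most $4\sum_{m\ge0}4^{-m}g_m$, where
$$g_m=\sum_jh_j^{-1}\chi_{j,m},\qquad\chi_{j,m}(\xi)=\mathbf 1\{|\xi-y_j|\le2^mh_j\}.$$
Fix $\xi$ and $u>0$. The poles with $u\le h_j<2u$ and $\chi_{j,m}(\xi)=1$ lie within $2u$ of the sphere and within $2^{m+1}u$ of $\xi$. They are covered by $C4^m$ balls of radius $u/8$, and each ball contains at most $\kappa$ of them. Hence
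$$g_m^2\le2\sum_j\frac{\chi_{j,m}}{h_j}\sum_{i:\,h_i\ge h_j}\frac{\chi_{i,m}}{h_i}\le C\min(\kappa4^m,n)\sum_j\frac{\chi_{j,m}}{h_j^2}.$$
Integrating over the sphere gives $\|g_m\|_2^2\le C4^mn\min(\kappa4^m,n)$. Therefore
$$\|\lambda\|_2\le C\kappa+C\sqrt n\sum_{m\ge0}\min(\sqrt\kappa,2^{-m}\sqrt n)\le C\sqrt{\kappa n}\,\log(2n/\kappa).\qquad∎$$

## 6. Sharpness

As in [IP1] and [Ni], we let collinear poles coalesce.

**Lemma 6.1.** *Let $U$ be the harmonic extension to $\mathbb B$ of a polynomial in $x_d$ of degree at most $n$. Then $U$ is a limit in $C^\infty(\overline{\mathbb B})$ of elements of $\mathcal N_n$.*

*Proof.* Consider $(1-2tx_d+t^2|x|^2)^{1-d/2}$, or $\log(1-2tx_d+t^2|x|^2)$ if $d=2$. It is constant for $t=0$, and it is an affine function of $\Phi(x-e_d/t)$ for $0<t<1$. Its $l$-th Taylor coefficient in $t$, $l\ge1$, is harmonic. On the sphere this coefficient is a Gegenbauer or Chebyshev polynomial in $x_d$ of exact degree $l$. The coefficients with $l\le n$ are limits of difference quotients at the common nodes $t=0,h,\dots,nh$. ∎

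**Proof of Theorem 1(b).** Let $U_n$ have boundary values $\cos(n\arccos x_d)$, so that $|U_n|\le1$. We claim that, for large $n$,
$$|\nabla^kU_n(\xi[\sigma])|\ge cn^k\qquad\text{when }|\xi_d|\le\tfrac12,\ \ 1\le n\sigma\le2 .$$

Suppose not, and take a sequence of points along which $n^{-k}|\nabla^kU_n|\to0$. Dilate by $n$ about the corresponding points $\xi$. Rotate so that the inner normal is $e_d$ and the meridian direction is $e_1$. Along a subsequence, the boundary values converge locally uniformly to $\cos(x_1+\phi)$ for some $\phi$. By the Poisson formula and dominated convergence, the rescaled functions converge in the half-space, locally with all derivatives, to $e^{-x_d}\cos(x_1+\phi)$. The $k$-th gradient of this function vanishes nowhere, which is a contradiction.

It follows that
$$\|U_n\|_{B^r_t}\ge c_{r,t}\,n^r\qquad\text{for all }r,t>0\text{ and large }n. \tag{6.1}$$
The $X^p$ and BMO norms of $U_n$ are bounded, so Lemma 6.1 completes the proof. ∎

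**Proof of Theorem 1(c).** Let $\gamma=D/p=d-2+m$ and $g=\partial_d^m\Phi$. Let $y$ lie at a small distance $h$ from $\xi\in\partial\Omega$ on the outer normal, and put $U=g(\cdot-y)$. By finite differences, $U$ is a limit in $C^\infty(\overline\Omega)$ of elements of $\mathcal N_{m+1}$.

If $p<\infty$, then $U^*(\xi')\le C|\xi'-y|^{-\gamma}$, so $\|U\|_{X^p}\le C\log^{1/p}(1/h)$. If $p=\infty$, then $d=2$ and $U=-\log|\cdot-y|$. Its Bloch norm is bounded, and on the disc so is its BMO norm.

The tensor $\nabla^kg$ is analytic, nonzero and homogeneous of degree $-k-\gamma$. So $|\nabla^kg(x)|\ge c|x|^{-k-\gamma}$ on some open cone $\mathcal C$ of directions within $\pi/4$ of the inner normal at $\xi$. The points $x\in y+\mathcal C$ with $Ch\le|x-y|\le c$ lie in $\Omega$ and satisfy $\delta(x)\asymp|x-y|$. They form a set of $\nu$-measure at least $c\log(1/h)$, on which $F_U\ge c$. Hence $\|U\|_{B^s_{\tau(s)}}\ge c\log^{1/\tau(s)}(1/h)$. Since $\tau(s)<p$, the ratio is unbounded as $h\to0$. ∎

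## 7. Proof of Theorem 2

Write $B^s=B^s_{\tau(s)}$. We use the following standard facts about approximation spaces and real interpolation ([DL, Ch. 7], [BL]). They apply because $\mathcal N_n+\mathcal N_n\subset\mathcal N_{2n}$.

* A Bernstein inequality of order $r$ for the pair $(H^p,Y)$ implies $\mathcal A^s_q\subset(H^p,Y)_{s/r,q}$ for $0<s<r$.
* A Jackson inequality of order $r$ implies the reverse inclusion.
* For $\alpha_0\ne\alpha_1$, $(\mathcal A^{\alpha_0}_\infty,\mathcal A^{\alpha_1}_\infty)_{\theta,q}=\mathcal A^{(1-\theta)\alpha_0+\theta\alpha_1}_q$.

**(a), (b).** Choose $r$ with $s<r<k$. Theorem 1 gives $\mathcal A^s_q\subset(H^p,B^r)_{s/r,q}$. If $d=2$, then (J) gives equality.

By (5.2), the linear map $U\mapsto\delta^{k+D/p}\nabla^kU$ sends $H^p$ to $L^{p,\infty}(\nu)$. By definition, it sends $B^r$ to $L^{\tau(r)}(\nu)$. Since
$$(L^{p,\infty},L^{\tau(r)})_{s/r,\,\tau(s)}=L^{\tau(s)},$$
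we obtain $\mathcal A^s_{\tau(s)}\subset B^s$.

The frame characterization recalled in [IP2] makes the spaces $B^s$ simultaneous retracts of $\ell^{\tau(s)}$. Hence $B^s=(B^{s_0},B^{s_1})_{\theta,\tau(s)}$ for $s=(1-\theta)s_0+\theta s_1$, $s_0\ne s_1$. Interpolating (J) gives $B^s\subset\mathcal A^{s/D}_{\tau(s)}$.

**(c).** By Lemma 6.1, $\|U_n\|_{\mathcal A^\alpha_q}\le Cn^\alpha$. So by (6.1), the inclusion $\mathcal A^\alpha_q\subset B^r_t$ forces $r\le\alpha$. It remains to show that $B^r_t\subset\mathcal A^\alpha_q$ forces $r\ge D\alpha$. We use Warren's sign-counting method [Wa].

For large $m$, take $N\asymp m^D$ disjoint spherical caps $S_i$ of radius $1/m$. Take smooth functions $0\le\psi_i\le1$, supported in $S_i$ and equal to $1$ on $\frac12S_i$, with $\|\psi_i\|_{C^l}\le C_lm^l$. For $\omega\in\{\pm1\}^N$, let $U_\omega$ have boundary values $\sum\omega_i\psi_i$. Schauder and interior estimates give $|\nabla^kU_\omega|\le C\min(m,1/\delta)^k$. Hence $\|U_\omega\|_{B^r_t}\le Cm^r$.

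Take a nonnegative Jackson kernel of degree at most $Cm$ and mass $1$, with mass at most $1/4$ outside distance $1/(4m)$. Let $\pi_i$ be its convolution with the indicator of $\frac14S_i$. Then
$$\pi_i\ge0,\qquad\sum_i\pi_i\le1,\qquad\omega_i\int_{\partial\mathbb B}U_\omega\pi_i\ge c_0/N .$$
Put $\ell_i(G)=\operatorname{Re}\int G\pi_i$. If $\|U_\omega-G\|_{L^1(\partial\mathbb B)}<c_0/4$, then $\operatorname{sign}\ell_i(G)=\omega_i$ for all but at most $N/4$ indices. Adding a small constant to $G$, we may assume that no $\ell_i(G)$ vanishes.

Rescale the masses and use $y_j/|y_j|^2$ as parameters. By the expansion in Lemma 6.1, the $\ell_i(G)$ become polynomials of degree at most $Cm$ in $v=(d+1)n+1$ real variables. For $v\le N$, Warren's theorem says that they take at most $(CmN)^v$ sign vectors.

A Hamming ball of radius $N/4$ has at most $2^Ne^{-N/8}$ points. So for $n=\lfloor cm^D/\log m\rfloor$ with $c$ small, some $\omega$ has $E_n(U_\omega)\ge c'$. For this $\omega$,
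$$\|U_\omega\|_{\mathcal A^\alpha_q}\ge c\,(m^D/\log m)^\alpha .$$
Letting $m\to\infty$ gives $r\ge D\alpha$. ∎

## 8. Singularities along curves

**Theorem 6.** *Let $\Gamma\subset\partial\Omega$ be a compact $C^1$ arc, and let $0<\alpha<k$. Let $U$ be bounded and harmonic in $\Omega$, with $|\nabla^kU|\le C_0\delta^{\alpha-k}$. Suppose that*
$$|\nabla^kU(\xi[\sigma])|\ge c_0\sigma^{\alpha-k}\qquad(\xi\in\Gamma,\ 0<\sigma<c_0).$$
*Then $\|U-G\|_{L^\infty(\Omega)}\ge cn^{-\alpha}$ for all $G\in\mathcal N_n$.*

*Proof.* Each term of the two sums defining $\lambda$ has bounded integral over $\Gamma$, so $\int_\Gamma\lambda\le Cn$. The part of $\Gamma$ within distance $u$ of the poles has length at most $Cnu$. So some $\xi\in\Gamma$ satisfies $\lambda(\xi)\le Cn$ and lies at distance at least $c/n$ from every pole.

Take $\gamma=0$ and $A=\alpha$ in §4, and put $\Delta=\|U-G\|_\infty$. Interior estimates give $F\le C(\delta^\alpha+\Delta)$. Since $\delta(z)\le\mathcal E(x,z)\delta(x)$, also $M\le C(\delta^\alpha+\Delta)$.

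Let $\sigma=c_1/(Ln)$ with $c_1$ small. By (2.3), estimate (4.3) applies, and it gives
$$c_0\sigma^\alpha\le F(\xi[\sigma])+C\Delta\le CL^{\alpha-k}\sigma^\alpha+C\Delta .$$
Fixing $L$ large gives $\Delta\ge cn^{-\alpha}$. ∎

**Proof of Theorem 4.** Polynomials of degree $n$ approximate $|t|$ on $[-1,1]$ within $C/n$. Lemma 6.1 and the maximum principle give the upper bound.

For the lower bound, apply Theorem 6 to an arc of the equator, with $\alpha=1$ and $k=2$. The boundary values are Lipschitz, so $|\nabla^2U|\le C/\delta$.

At a point $\xi$ of the equator, take coordinates in which the inner normal is $e_d$ and the meridian direction is $e_1$. Let $P(x,u)$ be the Poisson kernel of the half-space. Rescaling the Poisson formula and using dominated convergence, we get
$$\lim_{\sigma\to0}\sigma\,\partial_1^2U(\xi[\sigma])=\int_{\mathbb R^{d-1}}\partial_{x_1}^2P(e_d,u)\,|u_1|\,du=2\int_{\{u_1=0\}}P(e_d,u)\,du>0 .$$
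By symmetry, the convergence is uniform along the equator. So the hypotheses of Theorem 6 hold. ∎

Two questions remain open: whether the logarithm in Theorem 3 can be removed, and whether an analogue of that theorem holds for $d\ge4$.
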